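# Minimal non-scattering solutions of the mass-subcritical NLS without profile decomposition or stability theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masaki proved that two minimization problems over non-scattering solutions of the focusing mass-subcritical nonlinear Schrödinger equation have minimizers in a hat-Morrey space, and that the second has an almost periodic minimizer. We give a short proof for his full range of exponents. We minimize over approximate solutions and take a weak limit. The limit is an exact solution and the remainder is again a competitor, so minimality forces the limit not to scatter. One proposition treats both problems.

## 1. Introduction

### 1.1. The theorem

Consider, in dimension $d\ge1$,
$$i\partial_tu+\Delta u=-F(u),\qquad F(u)=|u|^{2\alpha}u. \tag{1.1}$$
With primes denoting Hölder conjugates, put
$$p=(d+2)\alpha,\quad p^*=\min\Big\{p,\frac{2p}{p-2}\Big\},\quad q=(d\alpha)',\quad \sigma=\frac1\alpha-\frac d2,\quad m=\frac p{2\alpha+1}.$$
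Throughout we assume Masaki's conditions
$$\frac2d\cdot\frac1{1+\frac2{d(d+3)}}<\alpha<\frac2d,\qquad q<r<p^*. \tag{1.2}$$
They imply
$$p>\frac{2(d+3)}{d+1},\quad 2<q<\infty,\quad 0<\sigma=\frac d2-\frac dq<\frac14,\quad 1<m<p,\quad m'=\frac{(d+2)q}d.$$

A *cube* is a set $\tau=\xi_\tau+[0,h_\tau)^d$ with $\xi_\tau\in\mathbb R^d$ and $h_\tau\in2^{\mathbb Z}$. Let $\mathcal D$ be the family of dyadic cubes, those with $\xi_\tau\in h_\tau\mathbb Z^d$. The hat-Morrey space $X=\hat M^{d\alpha}_{2,r}$ and the size function $\ell$ are defined by
$$c_\tau(f)=h_\tau^{-\sigma}\|\hat f\|_{L^2(\tau)},\qquad \|f\|_X^r=\sum_{\tau\in\mathcal D}c_\tau(f)^r,\qquad \ell(f)=\inf_{z\in\mathbb R^d}\|e^{-iz\cdot x}f\|_X.$$

Write $S_I(u)=\|u\|_{L^p(I\times\mathbb R^d)}$ and $\tilde u(t)=e^{-it\Delta}u(t)$. As in the well-posedness theory of [M], a *solution* is a continuous $X$-valued function that has finite $S$-norm on compact time intervals and satisfies Duhamel's formula. It *scatters forward* if it exists for all large $t$ and $\tilde u(t)$ converges in $X$ as $t\to+\infty$. Backward scattering is defined likewise. Set
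$$E_1=\inf_u\ \inf_t\ \ell(u(t)),\qquad E_2=\inf_u\ \limsup_{t\uparrow T_{\max}(u)}\ell(u(t)),$$
where $u$ ranges over the maximal solutions that do not scatter forward. Let $Q$ be the positive radial ground state of $-\Delta Q+Q=Q^{2\alpha+1}$.

**Theorem** (Masaki [M, Theorems 1.12, 1.13 and 1.15]). *Assume (1.2).*

**(A)** *$0<E_1<\ell(Q)$, and $E_1\le E_2\le\ell(Q)<\infty$.*

**(B)** *There is a maximal solution $v$ that does not scatter forward and has one of the following properties: either $\ell(v(0))=E_1$, or $v$ scatters backward and $\ell(\lim_{t\to-\infty}\tilde v(t))=E_1$.*

**(C)** *There is a maximal solution $v$ that scatters in neither direction and satisfies, on its lifespan,*
$$\sup_{t\ge0}\ell(v(t))=\sup_{t\le0}\ell(v(t))=E_2.$$
*It is almost periodic modulo symmetries: there are $y(t),z(t)\in\mathbb R^d$, $N(t)\in2^{\mathbb Z}$ and $C(\eta)>0$ such that, for all $\eta>0$ and all $t$ in the lifespan,*
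$$\sup_{|\zeta|\le N(t)/C(\eta)}\big\|(e^{i\zeta\cdot(x-y(t))}-1)v(t)\big\|_X+\big\|\mathcal F^{-1}\mathbf 1_{|\xi-z(t)|\ge C(\eta)N(t)}\mathcal Fv(t)\big\|_X\le\eta. \tag{1.3}$$

### 1.2. Previous work and what is new

The only proof of this theorem that we know is the one in [M]. It follows the scheme of Kenig–Merle [KM], in the form given by Killip–Visan [KV1] for a size that is not conserved. Beyond the Strichartz estimates, it uses:

1. a predual of $X$;
2. an infinite linear profile decomposition with pairwise orthogonal parameters, whose concentration step requires two further decompositions, after [BV, CaK];
3. superpositions of nonlinear profiles and a long-time stability theorem;
4. a pigeonhole selection of one bad profile, and decoupling of all profiles at later times;
5. a separate construction of $y(t),z(t),N(t)$, and a Kolmogorov–Riesz theorem for Morrey spaces.

Analogous minimizers were later constructed for the generalized KdV equation [MS] and for radial NLS in negative Sobolev spaces [KMMV], again by profile decomposition. For the generalized Benjamin–Ono equation, Kim and Kwon [KK] avoid a general stability theorem by proving the nonlinear profile decomposition directly.

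What is new here is the proof, which needs none of items 1–5. We relax both minimization problems by admitting approximate solutions whose error tends to zero. After symmetries, a minimizing sequence splits as $u_n=v+w_n$, where $v\ne0$ is its weak limit. Then $v$ is an exact solution, while $w_n$ is an approximate solution of size strictly below the relaxed threshold. The definition of that threshold bounds the spacetime norm of $w_n$, so the divergence of the norm of $u_n$ is carried by $v$. An approximate solution never has to be replaced by an exact one, which is why stability theory is not needed.

Treating the remainder as a competitor is the "missing mass" idea of Lieb [L] and Brézis–Lieb [BL]. Frank, Lieb and Sabin [FLS] combined it with a refined inequality and local smoothing to study a linear extremal problem. Splitting a solution into two pieces goes back to Bourgain's induction on energy [B], and weak continuity of a critical flow appears in Bahouri–Gérard [BG]. The linear estimates in Section 3 are proved by known methods, credited there. No lemma of [M] is assumed.

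### 1.3. Quoted results

Besides textbook analysis, we use four results. Norms $\|\cdot\|_s$ are taken over the whole space or spacetime, and $f_\tau=\mathcal F^{-1}(\mathbf 1_\tau\hat f)$.

**(T) Tao's bilinear estimate** [T, Theorem 1.1], after scaling and a Galilean transformation. If $\rho>\frac{d+3}{d+1}$, and $\tau,\tau'\in\mathcal D$ have side $h$ and distance comparable to $h$, then
$$\|e^{it\Delta}f_\tau\cdot e^{it\Delta}f_{\tau'}\|_\rho\lesssim h^{d-(d+2)/\rho}\|f_\tau\|_2\|f_{\tau'}\|_2.$$
This is also the basis of [M], and the source of the lower bound on $\alpha$.

**(S) Strichartz's estimate** [St]. $\|e^{it\Delta}f\|_{2(d+2)/d}\lesssim\|f\|_2$.

**(LS) Local smoothing** [CS, Sj, V]. For bounded $B\subset\mathbb R^{1+d}$, $\|e^{it\Delta}f\|_{L^2(B)}\le C_B\|f\|_{H^{-1/2}}$.

**(H) Classical $H^1$ theory** [Ca], used only in the proof of (A). For $\alpha<2/d$, each $H^1$ datum generates a global solution, continuous and bounded in $H^1$, which conserves
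$$\mathcal E(u)=\tfrac12\|\nabla u\|_2^2-\tfrac1{2\alpha+2}\|u\|_{2\alpha+2}^{2\alpha+2}.$$
Also $Q\in H^1\cap L^1$, and Pohozaev's identity gives $\mathcal E(Q)=\frac{d\alpha-2}{4\alpha+4}\|Q\|_{2\alpha+2}^{2\alpha+2}<0$.

## 2. The space $X$

Let $\mathcal T=\{f:\hat f\in C_c^\infty\}$. Write $\|f\|_{X_z}=\|e^{-iz\cdot x}f\|_X$. This is the $\ell^r$ norm of $c_\tau(f)$ over the shifted grid $\mathcal D+z$.

**Lemma 1.**

(a) *$\|f\|_{H^{-1/4}}\lesssim\|f\|_X\lesssim\|\hat f\|_q$.*

(b) *$\mathcal T$ is dense in $X$.*

(c) *$\|f\|_{X_z}\simeq\|f\|_X$ uniformly in $z$. Hence $\ell(f)\simeq\|f\|_X$, and $\ell$ is Lipschitz on $X$.*

*Proof.* (a) For dyadic $h$ we have $\|\hat f\|_{L^2([-h,h)^d)}\lesssim h^\sigma\|f\|_X$. Since $\sigma<1/4$, the first bound follows.

For the second we use Hedberg's trick [He]. Let $\|\hat f\|_q=1$, and let $M^2$ be the dyadic maximal function of $|\hat f|^2$. Since $c_\tau(f)=|\tau|^{1/q}(|\tau|^{-1}\int_\tau|\hat f|^2)^{1/2}$, we have $c_\tau(f)^q\le\min\{1,|\tau|M(\xi)^q\}$ for $\xi\in\tau$. Summing two geometric series ($r>q$) and applying the maximal theorem ($q>2$) gives
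$$\|f\|_X^r\le\int\sum_{\tau\in\mathcal D,\ \tau\ni\xi}|\tau|^{-1}\min\{1,|\tau|M(\xi)^q\}^{r/q}\,d\xi\lesssim\int M^q\lesssim1.$$

(b) By dominated convergence, restricting $\hat f$ to $\{|\xi|+|\hat f(\xi)|\le R\}$ approximates $f$ in $X$ as $R\to\infty$. These restrictions lie in $L^q$, so (a) applies.

(c) Each cube of one grid meets at most $2^d$ cubes of the same size in any other grid. ∎

By dominated convergence, $e^{it\Delta}$ is a strongly continuous group of isometries of $X$. It preserves $\ell$, as does complex conjugation.

We write $f_n\rightharpoonup f$ if $(f_n)$ is bounded in $X$ and $\hat f_n\to\hat f$ weakly in $L^2$ of every cube. For a bounded sequence it suffices to test against $\mathcal T$. By a diagonal argument, every bounded sequence has a subsequence converging in this sense. The limit lies in $X$ by Fatou's lemma.

**Lemma 2 (decoupling).** *If $g_n\rightharpoonup0$ and $(f_n)$ lies in a compact subset of $X$, then*
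$$\ell(f_n+g_n)^r\ge\ell(f_n)^r+\ell(g_n)^r-o(1).$$

*Proof.* By passing to subsequences and using Lemma 1(b),(c), we may assume $f_n=f\in\mathcal T$. For $h\in2^{\mathbb Z}$ put
$$B_n(h)=\sup_z\sum_{\tau\in\mathcal D+z,\ h_\tau=h}\Big|h^{-2\sigma}\int_\tau\hat f\,\overline{\hat g_n}\Big|^{r/2}.$$
Expand $c_\tau(f+g_n)^2$ and take $\ell^{r/2}$ norms. Since $r>2$, we get for every $z$
$$\big(\|f\|_{X_z}^r+\|g_n\|_{X_z}^r\big)^{2/r}\le\big\|c_\tau(f)^2+c_\tau(g_n)^2\big\|_{\ell^{r/2}(\mathcal D+z)}\le\|f+g_n\|_{X_z}^2+2\Big(\sum_hB_n(h)\Big)^{2/r}.$$
It therefore suffices to show that $\sum_hB_n(h)\to0$.

In any grid, $O(1+h^{-d})$ cubes of side $h$ meet $\operatorname{supp}\hat f$. For fixed $h$ the set $\{\mathbf 1_\tau\hat f:h_\tau=h\}$ is compact in $L^2$. Weak convergence is uniform on compact sets, so $B_n(h)\to0$. Moreover $c_\tau(f)\lesssim_f\min\{h^{d/q},h^{-\sigma}\}$. Cauchy–Schwarz and Lemma 1(c) then give, uniformly in $n$,
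$$B_n(h)\lesssim\min\{h^{d(r/q-1)},h^{-\sigma r}\}^{1/2}.$$
This is summable over $h\in2^{\mathbb Z}$, and dominated convergence finishes the proof. ∎

## 3. Linear estimates

Taking the supremum over all cubes, define the seminorm
$$\beta(f)=\sup_\tau h_\tau^{-1/\alpha}\|e^{it\Delta}f_\tau\|_\infty.$$
Cauchy–Schwarz and Lemma 1(c) give $\beta(f)\lesssim\sup_\tau c_\tau(f)\lesssim\|f\|_X$.

The next proof uses the Whitney decomposition of [TVV, BV]. Keeping a spacetime norm of $e^{it\Delta}f_\tau$ in the estimate, as in [KV2, FLS], gives the Strichartz estimate and its inverse together.

**Lemma 3.** *For some $\theta\in(0,1)$ and all $f\in X$,*
$$\|e^{it\Delta}f\|_p\lesssim\|f\|_X^\theta\,\beta(f)^{1-\theta}\lesssim\|f\|_X.$$

*Proof.* By density, assume $f\in\mathcal T$. Put $u_\tau=e^{it\Delta}f_\tau$. For dyadic cubes of equal side, write $\tau\sim\tau'$ if their closures are disjoint but the closures of their parents meet. Every pair $(\xi,\xi')$ with $\xi\ne\xi'$ lies in exactly one product $\tau\times\tau'$ with $\tau\sim\tau'$, and each cube has $O(1)$ partners. Thus, pointwise,
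$$(e^{it\Delta}f)^2=\sum_{\tau\in\mathcal D}g_\tau,\qquad g_\tau=\sum_{\tau'\sim\tau}u_\tau u_{\tau'}.$$

Write $h=h_\tau$. The spacetime frequencies of $g_\tau$ are $(\omega,\zeta)=(-|\xi|^2-|\xi'|^2,\ \xi+\xi')$. They satisfy
$$-2\omega-|\zeta|^2=|\xi-\xi'|^2\in[h^2,16dh^2],\qquad|\zeta-2\xi_\tau|\le6\sqrt d\,h.$$
Fix $\chi\in C_c^\infty((0,\infty)\times\mathbb R^d)$ equal to $1$ on $[1,16d]\times\{|\eta|\le6\sqrt d\}$, and set
$$\chi_\tau(\omega,\zeta)=\chi\Big(\frac{-2\omega-|\zeta|^2}{h^2},\frac{\zeta-2\xi_\tau}h\Big).$$
Then $\chi_\tau(D)g_\tau=g_\tau$. The supports of the $\chi_\tau$ have bounded overlap, because a point of the support determines first $h$ and then $\xi_\tau$ up to $O(1)$ choices. Each $\chi_\tau$ is the fixed test function $(\lambda,\eta)\mapsto\chi(\lambda-|\eta|^2,\eta)$ composed with an invertible affine map. Hence the kernels of the $\chi_\tau(D)$ all have the same $L^1$ norm.

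It follows that $(H_\tau)\mapsto\sum\chi_\tau(D)H_\tau$ is bounded from $\ell^1L^1$ to $L^1$, from $\ell^2L^2$ to $L^2$, and from $\ell^1L^\infty$ to $L^\infty$. Interpolation for finite sums, followed by Fatou's lemma, yields
$$\|e^{it\Delta}f\|_p^2\lesssim\Big(\sum_{\tau\sim\tau'}\|u_\tau u_{\tau'}\|_{p/2}^{p^*/2}\Big)^{2/p^*}. \tag{3.1}$$

Choose $\theta<1$ with $\theta p>2(d+3)/(d+1)$ and $\theta p^*\ge r$. By (T),
$$\|u_\tau u_{\tau'}\|_{p/2}\le\|u_\tau u_{\tau'}\|_{\theta p/2}^\theta\|u_\tau u_{\tau'}\|_\infty^{1-\theta}\lesssim\big(c_\tau(f)c_{\tau'}(f)\big)^\theta\beta(f)^{2-2\theta}.$$
The powers of $h$ cancel because $d+2\sigma=2/\alpha=2(d+2)/p$. Insert this in (3.1), and use Cauchy–Schwarz and $\ell^r\subset\ell^{\theta p^*}$. ∎

Interpolating (S) with $\|e^{it\Delta}\psi\|_\infty\lesssim\|\hat\psi\|_1$ gives $\|e^{it\Delta}\psi\|_{m'}\lesssim\|\hat\psi\|_{q'}$. By duality and Lemma 1(a),
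$$\Big\|\int_{\mathbb R}e^{-is\Delta}G(s)\,ds\Big\|_X\lesssim\|G\|_m. \tag{3.2}$$
Here the integral is defined by its pairings $\iint G\,\overline{e^{is\Delta}\psi}$ with $\psi\in\mathcal T$.

From now on, time ranges over the compact line $\overline{\mathbb R}=[-\infty,+\infty]$. A **path** on $I=[a,b]\subset\overline{\mathbb R}$ is a function $u(t)=e^{it\Delta}\tilde u(t)$ with
$$\tilde u(t)=\tilde u(a)+i\int_a^te^{-is\Delta}G(s)\,ds,\qquad\tilde u(a)\in X,\quad G\in L^m(I\times\mathbb R^d).$$
We call $G=-(i\partial_t+\Delta)u$ its *force*. At infinite times only $\tilde u$ is used. We always extend $G$ by zero outside $I$. By (3.2), $\tilde u$ is then continuous from $\overline{\mathbb R}$ to $X$, and it is constant on each side of $I$.

**Lemma 4.**

(a) *For every path and every $t_0\in\overline{\mathbb R}$,*
$$\sup_t\|\tilde u(t)-\tilde u(t_0)\|_X+\|u-e^{it\Delta}\tilde u(t_0)\|_p\lesssim\|G\|_m.$$

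(b) *Let $u_n$ be paths with $\tilde u_n(-\infty)\rightharpoonup0$ and with forces $G_n\to0$ weakly in $L^m$. Then $\tilde u_n(t_n)\rightharpoonup0$ for every sequence $(t_n)$ in $\overline{\mathbb R}$, and $u_n\to0$ in $L^2_{\rm loc}(\mathbb R^{1+d})$.*

*Proof.* (a) The first term is bounded by (3.2). For the second we use the time splitting of Christ and Kiselev [CK]. Bisect $\overline{\mathbb R}$ repeatedly, so that each of the $2^k$ intervals of stage $k$ carries the fraction $2^{-k}$ of $\iint|G|^m$. On each such interval put $u^k(t)=e^{it\Delta}\tilde u(t')$, where $t'$ is its left endpoint.

By (3.2), $u^k(t)\to u(t)$ in $X$ uniformly in $t$. On each interval of stage $k+1$, the difference $u^{k+1}-u^k$ is a free wave whose datum has norm $O(2^{-k/m}\|G\|_m)$. Lemma 3 gives $\|u^{k+1}-u^k\|_p\lesssim2^{k/p-k/m}\|G\|_m$. Since $m<p$,
$$\|u-u^k\|_p\lesssim2^{-k(1/m-1/p)}\|G\|_m. \tag{3.3}$$
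The case $k=0$ is the claim for $t_0=-\infty$. By (3.2) and Lemma 3, it follows for every $t_0$.

(b) The sequence $\tilde u_n(t_n)$ is bounded by (a). For $\psi\in\mathcal T$, the set $\{\mathbf 1_{s<t}\,e^{is\Delta}\psi:t\in\overline{\mathbb R}\}$ is compact in $L^{m'}$. The pairings of $G_n$ with its elements therefore tend to zero uniformly. This proves $\tilde u_n(t_n)\rightharpoonup0$.

Next, $f_n\rightharpoonup0$ implies $e^{it\Delta}f_n\to0$ in $L^2(B)$ for bounded $B$. Indeed, the frequencies $|\xi|>R$ contribute $O(R^{-1/4})$ by (LS) and Lemma 1(a), and the remaining part tends to zero pointwise and boundedly.

For fixed $k$, the function $u_n^k$ is pieced together from $2^k$ free waves with weakly null data. Hence $u_n^k\to0$ in $L^2(B)$. Now let $k\to\infty$, using (3.3) and $p>2$. ∎

## 4. Approximate solutions

For a path $u$ on $I$ with force $G$, put $S(u)=S_I(u)$, and define its **error** by
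$$e(u)=\|G-F(u)\|_{L^m(I\times\mathbb R^d)}.$$
Both are finite, by Lemmas 3 and 4 and the identity $\|F(u)\|_m=\|u\|_p^{2\alpha+1}$. A solution is a function that is a path with zero error on each compact subinterval of its domain. We now allow this domain to contain $\pm\infty$. The next two lemmas are the usual local theory.

**Lemma 5 (small paths).** *There is $\delta>0$ with the following property. If $u$ is a path on $I\ni t_0$ and $\eta:=S_I(e^{it\Delta}\tilde u(t_0))+e(u)\le\delta$, then*
$$S(u)+\sup_t\|\tilde u(t)-\tilde u(t_0)\|_X\lesssim\eta.$$
*In particular, for all sufficiently small $\varepsilon$,*
$$\ell(\tilde u(t_0))+e(u)\le\varepsilon\quad\Longrightarrow\quad S(u)+\sup_t\|\tilde u(t)\|_X\lesssim\varepsilon. \tag{4.1}$$

*Proof.* On each subinterval $I'\ni t_0$, Lemma 4(a) gives $S_{I'}(u)\lesssim\eta+S_{I'}(u)^{2\alpha+1}$. Letting $I'$ grow continuously from $\{t_0\}$ to $I$ gives $S(u)\lesssim\eta$. Hence $\|G\|_m\lesssim\eta$, and Lemma 4(a) bounds the other term. Lemma 3 then gives (4.1). ∎

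**Lemma 6.** *For $a\in\overline{\mathbb R}$ and $\phi\in X$ there is a unique maximal solution $v$ with $\tilde v(a)=\phi$. Its interval $J$ is open in $\overline{\mathbb R}$, and*
$$v\text{ scatters forward}\iff+\infty\in J\iff S_{[a,\sup J)}(v)<\infty.$$
*The analogous statement holds backward. If $\phi\ne0$, then $\inf_J\ell(\tilde v(t))>0$.*

The usual maximal lifespan is $J\cap\mathbb R$.

*Proof.* We have
$$|F(u)-F(v)|\lesssim(|u|+|v|)^{2\alpha}|u-v|. \tag{4.2}$$
By Lemma 3, $S_I(e^{it\Delta}\phi)$ is small on a small neighbourhood $I$ of $a$ in $\overline{\mathbb R}$. By (4.2) and Lemma 4(a), Duhamel's map is then a contraction on a small ball of $L^p(I\times\mathbb R^d)$. Two solutions that agree at a point of an interval $I$ satisfy
$$S_I(u-v)\lesssim(S_I(u)+S_I(v))^{2\alpha}S_I(u-v),$$
so they agree near that point. This gives existence, uniqueness and openness.

If $+\infty\in J$, the other two conditions clearly hold. If $S_{[a,\sup J)}(v)<\infty$, then (3.2) extends the solution to $\sup J$. Thus $\sup J\in J$, and openness forces $\sup J=+\infty$. If $v$ scatters forward, Lemma 3 gives $S_{[T,\infty)}(e^{it\Delta}\tilde v(T))\to0$ as $T\to\infty$. Lemma 5 then gives $S_{[T,\infty)}(v)<\infty$ for large $T$.

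Finally, if $\inf_J\ell(\tilde v(t))=0$, then (4.1) forces $\phi=0$. ∎

**Lemma 7 (splitting).** *Let $u_n$ be paths on $I_n=[a_n,b_n]$ with*
$$a_n\to a,\quad b_n\to b,\quad\tilde u_n(a_n)\rightharpoonup\phi,\quad e(u_n)\to0,\quad\sup_nS(u_n)<\infty.$$
*Then there is a solution $v$ on $[a,b]$ with $\tilde v(a)=\phi$. Extend $\tilde v$ by constants, as for any path, and put $w_n=u_n-v$. Along a subsequence, $e(w_n|_{I_n})\to0$ and*
$$\ell(\tilde u_n(t))^r\ge\ell(\tilde v(t))^r+\ell(\tilde w_n(t))^r-o(1)\quad\text{uniformly in }t. \tag{4.3}$$

*Proof.* The forces $G_n$ are bounded in $L^m$. Along a subsequence they converge weakly to some $G$, which vanishes for times outside $[a,b]$. Let $v$ be the path on $[a,b]$ with force $G$ and $\tilde v(a)=\phi$.

Lemma 4(b) applies to $w_n$. In particular $\tilde w_n(t_n)\rightharpoonup0$ for every sequence $(t_n)$. Since $\tilde v(\overline{\mathbb R})$ is compact, Lemma 2 gives (4.3).

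Also, $w_n$ is bounded in $L^p$ and tends to zero locally in measure. Hence
$$|w_n|^\gamma\to0\text{ weakly in }L^{p/\gamma}\qquad(0<\gamma<p). \tag{4.4}$$
Applying (4.2) around the larger of $v$ and $w_n$, we get
$$|F(v+w_n)-F(v)-F(w_n)|^m\lesssim|v|^{p-m}|w_n|^m+|v|^m|w_n|^{p-m}.$$
Since $v\in L^p$, the integral of the right side tends to zero by (4.4). Together with $e(u_n)\to0$, this gives
$$G_n=\mathbf 1_{[a,b]}F(v)+\mathbf 1_{I_n}F(w_n)+o(1)\quad\text{in }L^m. \tag{4.5}$$
By (4.4) with $\gamma=2\alpha+1$, the term $\mathbf 1_{I_n}F(w_n)$ tends weakly to zero in $L^m$. Therefore $G=\mathbf 1_{[a,b]}F(v)$, so $v$ is a solution. Now (4.5) reads $G_n-G=\mathbf 1_{I_n}F(w_n)+o(1)$, which gives $e(w_n|_{I_n})\to0$. ∎

**Proof of (A).** By (4.1) and Lemma 6, $E_1>0$. By Lemma 1(a) and Hausdorff–Young, $Q\in X$. The solution $e^{it}Q$ has $S_{[0,\infty)}=\infty$, so $E_1\le E_2\le\ell(Q)$.

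Choose $c\in(0,1)$ with $\mathcal E(cQ)<0$, and let $u$ be the $H^1$ solution with datum $cQ$. We have
$$2<p<2\alpha+2<2+4/d,$$
and $H^1$ embeds in the corresponding Lebesgue spaces. So $u$ has finite $S$-norm on bounded intervals, and by (3.2) it is a solution in our sense.

Negative energy bounds $\|u(t)\|_{2\alpha+2}$ below, while $\|u(t)\|_{2+4/d}$ is bounded above. By Hölder's inequality, $\inf_t\|u(t)\|_p>0$. Thus $u$ does not scatter forward, and $E_1\le c\,\ell(Q)<\ell(Q)$. ∎

## 5. The relaxed problems

For a path $u$ on $[a,b]$, put
$$\mu_1(u)=\ell(\tilde u(a)),\qquad\mu_2(u)=\sup_{t\in[a,b]}\ell(\tilde u(t)).$$
For $j=1,2$ and $K>0$, define
$$\lambda_j(K)=\inf\{\mu_j(u):u\text{ is a path},\ S(u)\ge K,\ e(u)\le1/K\},\qquad E_j^*=\lim_{K\to\infty}\lambda_j(K).$$
The function $\lambda_j$ is nondecreasing. Let $u$ be a solution that does not scatter forward, and let $t$ be any time in its lifespan. By Lemma 6, $u|_{[t,b]}$ is admissible for $\lambda_j(K)$ when $b$ is close to $T_{\max}$. Hence
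$$E_j^*\le E_j<\infty. \tag{5.1}$$

Call a sequence of paths **$j$-minimizing** if
$$S(u_n)\to\infty,\qquad e(u_n)\to0,\qquad\limsup_n\mu_j(u_n)\le E_j^*.$$
Such sequences exist by the definition of $E_j^*$. The next proposition is the main step.

**Proposition 8.** *Let $(u_n)$ be $j$-minimizing, with initial times $a_n\to a$ and $\tilde u_n(a_n)\rightharpoonup\phi\ne0$. Let $v$ be the maximal solution with $\tilde v(a)=\phi$, defined on $J$.*

(i) *The solution $v$ does not scatter forward, and $\ell(\phi)\le E_j^*$.*

(ii) *If $j=2$, then $\ell(\tilde v(t))\le E_2^*=E_2$ for all $t\ge a$ in $J$, and a subsequence of $\tilde u_n(a_n)$ converges to $\phi$ in $X$.*

*Proof.* (i) Lemma 2 gives $\ell(\phi)\le E_j^*$. By Lemma 6, $\kappa:=\inf_J\ell(\tilde v(t))>0$. Fix $K_0$ with
$$\lambda_j(K_0)^r>(E_j^*)^r-\kappa^r.$$

Let $K>0$ be arbitrary. For large $n$, restrict $u_n$ to an interval $I_n=[a_n,b_n]$ on which $S_{I_n}(u_n)=K$. This increases neither $\mu_j$ nor $e$. Pass to a subsequence, depending on $K$, along which $b_n\to b$ and the conclusions of Lemma 7 hold. By uniqueness, $[a,b]\subset J$ and the solution in Lemma 7 is $v|_{[a,b]}$.

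Regard the remainders $w_n$ as paths on $I_n$. Then $e(w_n)\to0$, and (4.3) gives
$$\limsup_n\mu_j(w_n)^r\le(E_j^*)^r-\kappa^r<\lambda_j(K_0)^r.$$
By the definition of $\lambda_j(K_0)$, we must have $S(w_n)<K_0$ for large $n$. The triangle inequality in $L^p(I_n\times\mathbb R^d)$ now yields, as $n\to\infty$,
$$S_{[a,b]}(v)\ge K-K_0. \tag{5.2}$$
Since $K_0$ does not depend on $K$, it follows that $S_{[a,\sup J)}(v)=\infty$. So $v$ does not scatter forward.

(ii) Let $T\in J$ with $T>a$, and run the argument above with $K>K_0+S_{[a,T]}(v)$. By (5.2) we have $b>T$, so $T\in I_n$ for large $n$. At time $T$, (4.3) gives
$$\ell(v(T))^r+\limsup_n\ell(w_n(T))^r\le(E_2^*)^r. \tag{5.3}$$
Thus $\ell(v(T))\le E_2^*$ for every such $T$. By (i) and (5.1),
$$E_2\le\limsup_{T\uparrow\sup J}\ell(v(T))\le E_2^*\le E_2.$$

Given a small $\varepsilon>0$, we can therefore choose $T$ with $\ell(v(T))^r>(E_2^*)^r-\varepsilon^r$. Along the corresponding subsequence, (5.3) gives $\ell(w_n(T))+e(w_n)\le\varepsilon$ for large $n$. By (4.1), $\|\tilde w_n(a_n)\|_X\lesssim\varepsilon$. Since $\tilde w_n(a_n)=\tilde u_n(a_n)-\phi+o(1)$ in $X$, and $\varepsilon$ is arbitrary, we conclude that $\liminf_n\|\tilde u_n(a_n)-\phi\|_X=0$. ∎

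## 6. The minimizers

It remains to make the weak limit nonzero. We use the symmetries that send $u$ to
$$u(t+s,x+y),\qquad e^{-iz\cdot x-it|z|^2}u(t,x+2tz),\qquad h^{-1/\alpha}u(t/h^2,x/h)\quad(h\in2^{\mathbb Z}). \tag{6.1}$$
They map paths to paths and preserve $S$ and $e$. Up to an increasing affine change of time, they replace each value $f=\tilde u(t)$ by
$$(e^{is\Delta}f)(\cdot+y),\qquad e^{-iz\cdot x}f,\qquad h^{-1/\alpha}f(\cdot/h),$$
respectively. Hence they also preserve $\ell$, $\beta$, $\mu_1$ and $\mu_2$.

Call $f\in X$ **centred** if $|f_{[0,1)^d}(0)|\ge\beta(f)/2$. Every $f$ can be centred by these symmetries. Choose $\tau,s,y$ with
$$h_\tau^{-1/\alpha}|e^{is\Delta}f_\tau(y)|\ge\beta(f)/2,$$
and apply the three symmetries in order, with $z=\xi_\tau$ and $h=h_\tau$.

**Lemma 9.** *Let $u_n$ be paths on $I_n\ni a_n$ with $S(u_n)\to\infty$ and $e(u_n)\to0$. Suppose that the $\tilde u_n(a_n)$ are centred and bounded in $X$. Then, along a subsequence, $a_n\to a\in\overline{\mathbb R}$ and $\tilde u_n(a_n)\rightharpoonup\phi\ne0$.*

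*Proof.* Only $\phi\ne0$ needs proof. By Lemma 5, $\|e^{it\Delta}\tilde u_n(a_n)\|_p\ge\delta/2$ for large $n$. By Lemma 3, $\beta(\tilde u_n(a_n))$ is bounded away from zero. The functional $f\mapsto f_{[0,1)^d}(0)$ is a constant multiple of $\int_{[0,1)^d}\hat f$, so it passes to weak limits. By centring, it does not vanish at $\phi$. ∎

**Proof of (B).** Take a $1$-minimizing sequence and centre each path at its initial time. Lemma 9 and Proposition 8 give a maximal solution $v$ on $J\ni a$ that does not scatter forward, with
$$\ell(\tilde v(a))\le E_1^*\le E_1.$$
By the definition of $E_1$, we have $\ell(\tilde v(t))\ge E_1$ on $J\cap\mathbb R$. By continuity, $\ell(\tilde v(a))=E_1$.

Lemma 6 excludes $a=+\infty$. If $a$ is finite, a time translation gives the first alternative of (B). If $a=-\infty$, the second alternative holds. ∎

For (C) we apply Proposition 8 in both time directions.

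**Corollary 10.** *Let $(u_n)$ be $2$-minimizing, on intervals $I_n\ni a_n$. Suppose that $\tilde u_n(a_n)$ is centred, and that the $S$-norms of $u_n$ on the parts of $I_n$ before and after $a_n$ both tend to infinity. Then a subsequence of $u_n(a_n)$ converges in $X$. The maximal solution $v$ with this limit as datum scatters in neither direction, and $\ell(v(t))\le E_2^*=E_2$ throughout its lifespan.*

*Proof.* Take $a$ and $\phi\ne0$ from Lemma 9, and let $v$ be the maximal solution with $\tilde v(a)=\phi$. Time reversal $u\mapsto\overline{u(-t)}$ sends $\tilde u(t)$ to $\overline{\tilde u(-t)}$ and preserves $S$, $e$ and $\mu_2$. Proposition 8 therefore applies both to the part of $u_n$ after $a_n$ and to the reversal of the part before $a_n$.

It follows that $v$ scatters in neither direction and that $\ell(v(t))\le E_2^*=E_2$. In particular $a$ is finite, by Lemma 6. By Proposition 8(ii), along a subsequence,
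$$u_n(a_n)=e^{ia_n\Delta}\tilde u_n(a_n)\to e^{ia\Delta}\phi=v(a)\quad\text{in }X.\qquad∎$$

**Proof of (C).** Take a $2$-minimizing sequence. Choose $a_n$ to divide $S(u_n)^p$ in half, and centre $\tilde u_n(a_n)$. Corollary 10 gives a maximal solution $v$ that scatters in neither direction, with $\ell(v(t))\le E_2^*=E_2$. Translate time so that its lifespan $J$ contains $0$. The definition of $E_2$, applied to $v$ and to its time reversal, shows that both suprema in (C) equal $E_2$.

For each $t\in J$, choose symmetries that centre $\tilde v(t)$. Let $v^t$ be the transformed solution, let $a(t)$ be the transformed time $t$, and put $k_t=v^t(a(t))$. By (6.1), $v(t)=A_tk_t$, where
$$A_tk(x)=e^{i\gamma(t)}e^{iz(t)\cdot x}N(t)^{1/\alpha}k\big(N(t)(x-y(t))\big)$$
for some $\gamma(t)\in\mathbb R$, $y(t),z(t)\in\mathbb R^d$ and $N(t)\in2^{\mathbb Z}$. The operators $A_t$ are uniformly bounded on $X$ by Lemma 1(c).

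Let $(t_n)$ be any sequence in $J$. Restrict $v^{t_n}$ to a compact interval on which its $S$-norm is at least $n$ on each side of $a(t_n)$. These restrictions satisfy the hypotheses of Corollary 10, so $(k_{t_n})$ has a convergent subsequence. Thus $\{k_t:t\in J\}$ is precompact in $X$.

With $C(\eta)=R$, the left side of (1.3) is at most a constant times
$$\sup_{|\zeta|\le1/R}\|(e^{i\zeta\cdot x}-1)k_t\|_X+\|\mathcal F^{-1}\mathbf 1_{|\xi|\ge R}\mathcal Fk_t\|_X.$$
By Lemma 1, the operators appearing here are uniformly bounded on $X$, and as $R\to\infty$ they tend to zero on each element of the dense set $\mathcal T$. They therefore tend to zero uniformly on the precompact set $\{k_t\}$. Taking $R$ large in terms of $\eta$ proves (1.3). ∎

**Remark.** The sign of the nonlinearity was used only in (A). For the defocusing equation, the same proof gives (B) whenever $E_1<\infty$, and (C) whenever $E_2<\infty$.
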